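\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbf{F}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Stability and flexibility of Minkowski spaces]
{On the stability of the equivalence theorem of Minkowski spaces
and the existence of flexible indicatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp quantitative equivalence theorem. If a map between two
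Minkowski spaces preserves the fundamental form and the Cartan form up to
$\e$, then the norms are linearly equivalent up to a factor $e^{C\e}$.
For reversible norms, $C$ depends only on the dimension. We then show that in
dimension three the hypothesis on the Cartan form cannot be dropped, even for
analytic deformations of analytic norms.
\end{abstract}
\maketitle

\section*{Introduction}

Let $(V,\F)$ be an $n$ dimensional Minkowski space. Thus $\F$ is a positively
homogeneous norm, smooth away from the origin, whose Hessian metric
$g=(\frac12[\F^2]_{y^iy^j})$ is positive definite. The fundamental form and the
Cartan form are
\[
\hat g=\F^{-2}g,\qquad \eta=d\tau,\quad\text{where }\tau=\log\sqrt{\det g}.
\]
The reversibility of $\F$ is $\max\F(-y)/\F(y)$. Two Minkowski spaces are
equivalent when a linear isomorphism carries one norm to the other.

Call a diffeomorphism $f:V_1\setminus\{0\}\to V_2\setminus\{0\}$
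\emph{admissible} if it is positively homogeneous of degree one and
$\F_2\circ f=\F_1$. It is a \emph{Hessian isometry} if moreover
$f^*\hat g_2=\hat g_1$. Building on a uniqueness theorem of Schneider
\cite[Satz 4.2]{Sch}, M.~Li \cite[Theorem 1]{Li} proved for $n>2$ that a Hessian
isometry with $f^*\eta_2=\eta_1$ is linear. Our first theorem replaces both
equalities by inequalities. Let $\mu$ denote the probability measure on the
indicatrix $\I=\{\F=1\}$ which is proportional to $e^\tau$ times the Riemannian
volume induced by $g$.

\begin{theo}\label{stab}
For $n\ge2$ and $\Lambda\ge1$ there is a constant $C=C(n,\Lambda)$ with the
following property. Let $f$ be an admissible map between $n$ dimensional
Minkowski spaces of reversibility at most $\Lambda$, and let $\e\ge0$. Suppose
that
\begin{equation}\label{hyp}
e^{-\e}\hat g_1\le f^*\hat g_2\le e^{\e}\hat g_1,\qquad
\Big|\int_c(f^*\eta_2-\eta_1)\Big|\le\e\quad\text{for every path }c.
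\end{equation}
Then there is a linear isomorphism $L:V_1\to V_2$ such that
\begin{equation}\label{BM}
e^{-C\e}\F_1\le\F_2\circ L\le e^{C\e}\F_1
\end{equation}
and
\begin{equation}\label{L2}
\int_{\I_1}\F_2\big(f(y)-Ly\big)^2\,d\mu_1\le C\e^2 .
\end{equation}
\end{theo}

Every Minkowski norm has finite reversibility, so the case $\e=0$ is the theorem
of \cite{Li}. The constant involves no bound on the curvature of the indicatrices
or on their Cartan tensors. The order $\e$ in \eqref{BM} is optimal. For $n\ge3$
the integral in \eqref{L2} cannot be replaced by a supremum, although \eqref{BM}
holds pointwise (Remarks \ref{r1} and \ref{r2}). We know of no earlier
quantitative form of the theorem.

One would next like to remove the Cartan form from the hypotheses. The Legendre
transformation onto the dual space is always a Hessian isometry, and Xu and
Matveev \cite{XM} obtained further smooth examples by gluing it to linear maps
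along regions where the norm is Euclidean; see also \cite{Xu}. These examples
leave open whether analytic norms admit any other Hessian isometries, and whether
a Hessian isometry which can be deformed to the identity is linear. For $n\ge3$
the known results point towards rigidity. The connected isometry group of $g$ is
linear if $\F$ is $SO(k)\times SO(n-k)$ invariant \cite{XM}. It is also linear if
$g$ is flat, by the recent solution of Laugwitz's conjecture (see
\cite{Flat,LL1} and the references there). Nevertheless, rigidity fails in both
senses.

\begin{theo}\label{flex}
There are a real analytic family of Minkowski norms $\F_\lambda$ on $\mathbb R^3$,
with $\lambda$ in the unit circle of $\mathbb C$, and a real analytic family of
Hessian isometries $f_\lambda:(\mathbb R^3,\F_1)\to(\mathbb R^3,\F_\lambda)$ with
$f_1=\mathrm{id}$, such that:
\begin{enumerate}
\item[(i)] for $\lambda\ne\pm1$, there is no open set on which $f_\lambda$ is linear,
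or is the Legendre transformation followed by a linear map;
\item[(ii)] $\F_{-\lambda}$ is the dual of $\F_\lambda$, and each $\F_\lambda$ is
equivalent to only finitely many members of the family.
\end{enumerate}
The family can be chosen arbitrarily $C^\infty$ close to the Euclidean norm.
\end{theo}

In the language of affine geometry, an analytic ovaloid can be bent continuously
without changing its centroaffine metric.

\begin{theo}\label{kill}
There is a real analytic Minkowski norm on $\mathbb R^3$ with a circle group of
Hessian isometries of which exactly three are linear. In particular, its Hessian
metric has a nonlinear Killing field.
\end{theo}

We do not know whether such examples exist for $n\ge4$, or among reversible norms.

We now turn to a Finsler manifold $(M,\F)$. Let $\mathbf L$ be its Landsberg
tensor and $\tau$ its distortion with respect to any volume density. For
$v\in T_xM$ with horizontal lift $v^H$, put
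\[
\mathbf e(v)=2\max_{y\in\I_x}\|\mathbf L_y(v,\cdot,\cdot)\|_{g_y}
+\osc_{\I_x}\,(v^H\tau).
\]
By \cite[Theorem 2]{Li}, $\mathbf e=0$ characterizes Berwald manifolds for $n>2$.
Theorem \ref{stab} makes this quantitative.

\begin{theo}\label{fins}
Suppose that the tangent norms of $M$ have reversibility at most $\Lambda$. Then
the parallel transport $f$ along a piecewise smooth curve $\sigma$ satisfies
\eqref{BM} and \eqref{L2} for some linear $L$, with
$\e=\int\mathbf e(\dot\sigma)\,dt$.
\end{theo}

Smooth Landsberg manifolds are now known to be Berwald if $n\ge4$, or if $n=3$ and
$M$ is closed; see \cite{LL2} and the work of Li, Mao and Zhou cited there.
Theorem \ref{flex} shows that the general three dimensional problem cannot be
reduced to the rigidity of a single indicatrix. It does not produce a non-Berwald
Landsberg metric.

The paper has four sections. Section 1 recalls the centroaffine geometry of the
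indicatrix and proves three uniform estimates. Section 2 proves Theorem
\ref{stab}. Section 3 constructs the examples of Theorems \ref{flex} and
\ref{kill}, and Section 4 proves Theorem \ref{fins}.

Throughout, $m=n-1$. The letter $C$ denotes positive constants which depend only
on $n$ and $\Lambda$ and may change from line to line.

\section{Centroaffine geometry of the indicatrix}

\subsection{The indicatrix and its dual}

We refer to \cite{Li,Mil} for background. Let $h$ be the restriction of $g$ to
$\I$, so that $\hat g=(d\log\F)^2+h$. Let $\F^*$ be the dual norm and
$K=\{\F^*\le1\}$. The Legendre transformation $y\mapsto\xi=d(\F^2/2)_y$ has
differential $g$ and maps $\I$ onto $\partial K$. On $\I$,
\begin{equation}\label{conormal}
\langle\xi,y\rangle=1,\qquad\langle\xi,dy\rangle=0,\qquad h=\langle d\xi,dy\rangle ,
\end{equation}
and the first two equations determine $\xi$. The Hessian metric of $\F^*$ at $\xi$
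is $g^{-1}$. So the Legendre transformation is a Hessian isometry which reverses
the sign of $\eta$, whereas linear equivalences preserve $\eta$.

Assume that $\F$ has reversibility at most $\Lambda$. By John's theorem there is a
Euclidean structure with $C^{-1}|y|\le\F(y)\le C|y|$. The radial map from the unit
ball onto $K$ is then $C$-bi-Lipschitz. Hence the ordinary Poincar\'e, trace and
Sobolev inequalities on $K$ and $\partial K$ hold with constants $C$.

We identify $\I$ with $\partial K$. Let $\nu$, $W=d\nu$, $H=\tr W$, $dA$ and
$\nabla$ be the outer normal, shape operator, mean curvature, area element and
gradient of this Euclidean hypersurface. Put $s=\langle\xi,\nu\rangle\in[C^{-1},C]$.
Then
\[
y=\frac\nu s,\qquad h=\frac{\langle W\cdot,\cdot\rangle}{s},\qquad
d\mu=\frac{s\,dA}{n|K|}.
\]
The last formula holds because Lebesgue measure on $V^*$ pulls back to
$\det g\,dy=e^\tau\F^m\,d\F\,d\mathrm{vol}_h$. The tangential part $\xi^\top$ of the
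position vector satisfies
\begin{equation}\label{div}
\nabla s=W\xi^\top,\qquad\dv\xi^\top=m-Hs .
\end{equation}

\subsection{Uniform estimates}

Unless indicated otherwise, integrals and $L^p$ norms refer to $\mu$, and the
lengths of differentials refer to $h$. Put
\[
\E(\phi,\psi)=\int\langle d\phi,d\psi\rangle_h,\qquad
\Q(\phi,\psi)=\E(\phi,\psi)-m\int\phi\psi,
\]
and $\|\phi\|_{1,2}^2=\E(\phi,\phi)+\|\phi\|_2^2$. A linear function on $\I$ is one
of the form $\langle b,y\rangle$ with $b\in V^*$.

The first lemma is a uniform version of Hilbert's spectral form of the
Brunn--Minkowski inequality. Its proof follows the method which Kolesnikov and
Milman \cite{KM} used for even functions on symmetric bodies.

\begin{lem}\label{gap}
{\rm(i)} If $\phi=\langle b,y\rangle$, then $\Q(\phi,\cdot)=0$, $\int\phi=0$ and
$|b|\le C\|\phi\|_2$.

{\rm(ii)} If a smooth function $\phi$ is orthogonal in $L^2$ to the constants and
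to the linear functions, then $\|\phi\|_{1,2}^2\le C\Q(\phi,\phi)$.
\end{lem}

\begin{proof}
For any $\phi$ put $\psi=s\phi$. By \eqref{div},
$\langle W^{-1}\nabla\psi,\nabla\psi\rangle
=s|d\phi|^2+\langle\nabla(s\phi^2),\xi^\top\rangle$, and therefore
\begin{equation}\label{Q}
n|K|\,\Q(\phi,\phi)=\int_{\partial K}
\big(\langle W^{-1}\nabla\psi,\nabla\psi\rangle-H\psi^2\big)\,dA .
\end{equation}

(i) Here $\psi=\langle b,\nu\rangle$, so $\dv(W^{-1}\nabla\psi)=\dv b^\top=-H\psi$.
Polarizing \eqref{Q} gives $\Q(\phi,\cdot)=0$, and $\Q(\phi,1)=0$ gives $\int\phi=0$.
The divergence theorem on $K$ yields $\int\phi\,\langle b,\xi\rangle=|b|^2/n$, which
proves the last claim.

(ii) Since $\int\psi\,dA=0$, there is a harmonic function $U$ on $K$ with
$\partial_\nu U=\psi$. Reilly's formula \cite{Re} states that
\[
\int_K|\mathrm{Hess}\,U|^2\,d\xi=\int_{\partial K}\big(2\langle\nabla\psi,\nabla U\rangle
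-\langle W\nabla U,\nabla U\rangle-H\psi^2\big)\,dA .
\]
Completing the square shows that this is at most \eqref{Q}. Let $b$ be the mean of
$\mathrm{grad}\,U$ over $K$. Then
$\phi-\langle b,y\rangle=\langle\mathrm{grad}\,U-b,\nu\rangle/s$. By orthogonality and
the trace and Poincar\'e inequalities,
\[
\|\phi\|_2^2\le\|\phi-\langle b,y\rangle\|_2^2
\le C\int_K|\mathrm{Hess}\,U|^2\,d\xi\le C\Q(\phi,\phi).
\]
Finally, $\|\phi\|_{1,2}^2=\Q(\phi,\phi)+n\|\phi\|_2^2$.
\end{proof}

The next lemma is akin to the Sobolev inequality of Tian and Wang \cite{TW} for the
linearized Monge--Amp\`ere operator.

\begin{lem}\label{sob}
Every smooth $\phi$ satisfies $\|\phi^2\|_{n/m}\le C\|\phi\|_{1,2}^2$.
\end{lem}

\begin{proof}
Put $Z=\int(\phi^2+|\nabla\phi^2|)\,dA$. By \eqref{div},
\[
\int Hs\phi^2\,dA=\int\big(m\phi^2+\langle\xi^\top,\nabla\phi^2\rangle\big)\,dA\le CZ.
\]
Since $0<W\le H$, we have $|\nabla\phi|^2\le CH|d\phi|^2$. The Cauchy--Schwarz
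inequality gives $Z\le C\|\phi\|_2^2+C\sqrt{Z\,\E(\phi,\phi)}$, so
$Z\le C\|\phi\|_{1,2}^2$. Now apply the embedding
$W^{1,1}(\partial K)\subset L^{n/m}(\partial K)$ to $\phi^2$.
\end{proof}

For a smooth function $\sigma$, let $G=\R\sigma$ be the smooth solution of
\begin{equation}\label{res}
\E(G,\psi)+\int G\psi=\int\sigma\psi\qquad\text{for all }\psi .
\end{equation}
Fix the exponent $\gamma=1/(2n-1)$.

\begin{lem}\label{green}
Let $\sigma$ be a smooth probability density. Then $G=\R\sigma$ is a probability
density with $\max G\le\max\sigma$. Moreover, with $P=1+G$,
\[
\int P^{-1-\gamma}|dP|^2\le\frac1\gamma,\qquad\int P^{1+\gamma}\le C,\qquad
\|\R^n\sigma\|_2\le C .
\]
\end{lem}

\begin{proof}
The first assertion follows from the maximum principle and from \eqref{res} with
$\psi=1$. The choice $\psi=1-P^{-\gamma}\in[0,1]$ gives the first inequality. Hence
$\|P^{(1-\gamma)/2}\|_{1,2}\le C$. As $(1-\gamma)n/m=1+\gamma$, Lemma \ref{sob} gives
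the second inequality.

Thus $\R:L^1\to L^{2n/(2n-1)}$ has norm at most $C$. Since $\R$ is symmetric, so
does $\R:L^{2n}\to L^\infty$. By the Riesz--Thorin theorem, $\R:L^p\to L^q$ has norm
at most $C$ whenever $1\le p\le2n$ and $1/q=1/p-1/(2n)$. Apply this $n$ times.
\end{proof}

\section{Stability of the equivalence theorem}

\subsection{Comparison of linear functions}

In this subsection \eqref{hyp} holds with $0<\e\le\e_0$, where
$\e_0=\e_0(n,\Lambda)$ is small. We give $V_1$ and $V_2$ Euclidean structures as in
Section 1, and identify the two indicatrices by $f$. Objects without an index
belong to $\F_1$.

Let $L$ be the orthogonal projection of $f$, in $L^2(\mu;V_2)$, onto the linear
maps. It does not depend on $\e$. Fix $b\in V_2^*$ with $\F_2^*(b)=1$, and set
\[
\phi=\langle b,f\rangle,\qquad r=\phi-\langle b,Ly\rangle,\qquad D=1-\phi .
\]
Note that $0\le D\le1+\Lambda$.

By \eqref{hyp}, the function $\log(d\mu_2/d\mu_1)$ has oscillation at most $n\e$. It
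vanishes somewhere, so its absolute value is at most $n\e$. Lemma \ref{gap}(i) for
$\F_2$ says that $\Q_2(\phi,\cdot)=0$. Comparing the coefficients of $\Q$ and $\Q_2$,
we obtain $\|\phi\|_{1,2}\le C$ and
\begin{equation}\label{almost}
|\Q(r,\psi)|=|\Q(\phi,\psi)|\le C\e\int\big(|dD|\,|d\psi|+|\psi|\big)
\qquad\text{for all }\psi .
\end{equation}

\begin{lem}\label{mean}
$\|r\|_2\le C\e$.
\end{lem}

\begin{proof}
Taking $\psi=1$ in \eqref{almost} gives $|\int r|\le C\e$. Lemma \ref{gap}(ii)
applies to $r_0=r-\int r$, so
\[
\|r_0\|_{1,2}^2\le C\Q(r_0,r_0)=C\Q(r,r_0)\le C\e\|r_0\|_{1,2}.\qedhere
\]
\end{proof}

To obtain \eqref{BM}, we must estimate $r$ on the small cap $\{D<\e\}$ without
losing any power of $\e$. At a point $y\in\I_2$ with conormal $\xi\in\partial K_2$ we
have $D=\langle\xi-b,y\rangle\le C|\xi-b|$. So the cap has measure at least
$\e^m/C$. Choose a smooth probability density $G_0\le C\e^{-m}$ supported in the
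cap, and put $G_j=\R^jG_0$. The following estimate is the main step.

\begin{lem}\label{key}
For $1\le j\le n$ we have $\int|dD|\,|dG_j|\le C$.
\end{lem}

\begin{proof}
Put $P=1+G_j$ and
\[
J=\int|dD|\,|dP|,\qquad X=\int P^{1+\gamma}|dD|^2,\qquad
Y=\int DP^{\gamma-1}|dP|^2 .
\]
By Lemma \ref{green}, $P\le C\e^{-m}$. Since $m\gamma<1$, it follows that
$\e P^\gamma\le C$. We also have
\begin{equation}\label{source}
\int G_{j-1}DP^\gamma\le C .
\end{equation}
For $j=1$ this holds because $D<\e$ on the support of $G_0$. For $j>1$ it follows
from H\"older's inequality, since $G_{j-1}$ and $P$ are bounded in $L^{1+\gamma}$.

By \eqref{almost},
\begin{equation}\label{ED}
|\E(D,\psi)|\le C\int|\psi|+C\e\int|dD|\,|d\psi| .
\end{equation}
With $\psi=P^{1+\gamma}$, the bound $\e P^\gamma\le C$ gives
$|\E(D,P^{1+\gamma})|\le C(1+J)$. Testing the equation \eqref{res} for $G_j$ with
$DP^\gamma$ gives
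\[
\gamma Y+\frac{\E(D,P^{1+\gamma})}{1+\gamma}+\int G_jDP^\gamma=\int G_{j-1}DP^\gamma .
\]
The third term is nonnegative. So $Y\le C(1+J)$ by \eqref{source}.

Next take $\psi=DP^{1+\gamma}$ in \eqref{ED}. We have
\[
\E(D,DP^{1+\gamma})=X+(1+\gamma)\int DP^\gamma\langle dD,dP\rangle_h,
\]
and $\int DP^\gamma|dD|\,|dP|\le C\sqrt{XY}$ because $D^2\le CD$. Hence
$X\le C+C\e X+C\sqrt{XY}$. For small $\e_0$ this gives $X\le C(1+Y)\le C(1+J)$.
Finally, by Lemma \ref{green},
\[
J^2\le X\int P^{-1-\gamma}|dP|^2\le C(1+J),
\]
and so $J\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

\begin{proof}
If $\e\ge\e_0$, any Euclidean isometry $L$ will do. The case $\e=0$ follows by
letting $\e\to0$. So let $0<\e\le\e_0$. Lemma \ref{mean} gives \eqref{L2}.

By \eqref{res}, \eqref{almost} and Lemma \ref{key},
\[
\Big|\int rG_{j-1}-n\int rG_j\Big|=|\Q(r,G_j)|\le C\e,\qquad1\le j\le n .
\]
Also $|\int rG_n|\le\|r\|_2\|G_n\|_2\le C\e$ by Lemmas \ref{green} and \ref{mean}.
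Therefore $|\int rG_0|\le C\e$, and
\[
\max_{y\in\I_1}\langle b,Ly\rangle\ge\int(1-D-r)G_0\ge1-C\e .
\]
This holds for every $b$ with $\F_2^*(b)=1$. So the unit balls satisfy
$L(B_1)\supset(1-C\e)B_2$.

The same argument for $f^{-1}$ gives a linear map $L':V_2\to V_1$ with
$L'(B_2)\supset(1-C\e)B_1$ and $\|y-L'f\|_2\le C\e$. Both $L$ and $L'$ are invertible.
By Lemma \ref{gap}(i), the $L^2$ norm of a linear map controls its operator norm.
Hence $\|L'\|\le C$, and then $\|L'L-\mathrm{id}\|\le C\e$ by \eqref{L2}. It follows that
\[
L'L(B_1)\subset(1+C\e)B_1\subset(1+C\e)L'(B_2).
\]
Thus $L(B_1)\subset(1+C\e)B_2$, and \eqref{BM} is proved.
\end{proof}

\begin{remark}\label{r1}
The order of \eqref{BM} is optimal. Let $\F_1$ be Euclidean and $\F_2=e^{tY}\F_1$,
where $Y\neq0$ is a spherical harmonic of degree four. The radial admissible map
satisfies \eqref{hyp} with $\e=O(t)$. Suppose that $\log(\F_2\circ L/\F_1)=o(t)$. Then
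$\log|L^{-1}y|=tY+o(t)$ on the unit sphere, so $|L^{-1}y|^2=1+2tY+o(t)$. This is
impossible, because $Y$ is orthogonal to quadratic polynomials.
\end{remark}

\begin{remark}\label{r2}
For $n\ge3$ the map $f$ need not be uniformly close to a linear map. Let
$(\rho,\theta)$ be polar coordinates on $\mathbb R^{n-1}$. For large $k$, choose an
$O(n-1)\times O(1)$ invariant Minkowski norm, comparable to $|y|$ uniformly in $k$,
whose indicatrix contains the graph $y^n=1-\rho^k$ over $\frac14\le\rho\le\frac12$.
On this graph, $h$ is a function of $\rho$ times $(k-1)d\rho^2+\rho^2d\theta^2$.

Fix a nonconstant smooth function $\chi$ with compact support in
$(\frac14,\frac12)$. Let $f$ rotate the points of the graph through the angle
$\chi(\rho)$ in the $y^1y^2$-plane, and fix the rest of the indicatrix. Then $f$
preserves $\eta$ and satisfies \eqref{hyp} with $\e=O(k^{-1/2})$. A linear map which
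is close to $f$ on the boundary of the graph is close to the identity. So the
uniform distance from $f$ to the linear maps does not tend to zero as $k\to\infty$.
\end{remark}

\section{Flexible indicatrices in dimension three}

Let $\Sp\subset\mathbb R^3$ be the round sphere. Put $z=y^3$ and
$w=y^1+iy^2=\sqrt{1-z^2}\,e^{i\varphi}$, and let $\rho_t$ be the rotation
$\varphi\mapsto\varphi+t$. Products of complex vectors are bilinear.

We first construct a complex Codazzi cubic form on $\Sp$ whose contractions commute.
A real form with these properties must vanish; this is the content of Laugwitz's
conjecture in dimension three, proved by Mao and Zhou (see \cite{Flat}). We then
convert the complex form into a circle of real surfaces.

\subsection{A commuting complex form on the sphere}

The system below is a form of the self-similar Darboux--Egorov equations, familiar
from the theory of Frobenius manifolds \cite{Du}. We need a solution with the
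correct signs at both poles.

\begin{lem}\label{ode}
For all small $a>0$ there are nowhere vanishing functions $p,q,x$, holomorphic near
$[-1,1]$, such that $|x|<1$, $(p,q,x)(0)=(\frac35,\frac45,a)$,
\begin{equation}\label{sys}
p^2+q^2=1-z^2,\qquad pp'=\frac{xz}{1-x},\qquad qq'=-\frac z{1-x},\qquad
x'=\frac{3ix}{pq},
\end{equation}
and $q(\pm1)=\pm ip(\pm1)$.
\end{lem}

\begin{proof}
In a complex variable $t$, consider the system
\[
\tfrac35\dot z=pq,\qquad\tfrac35\dot p=\frac{xzq}{1-x},\qquad
\tfrac35\dot q=-\frac{zp}{1-x},\qquad x=ae^{5it},
\]
with $(z,p,q)=(0,\frac35,\frac45)$ at $t=0$. It preserves $z^2+p^2+q^2=1$, and it
becomes \eqref{sys} wherever $z$ can be taken as the independent variable. For
$a=0$ the solution is
\[
z=\tfrac45\sin t,\qquad p=\tfrac35,\qquad q=\tfrac45\cos t .
\]
Let $\Gamma$ be the broken line from $0$ through $\pi/2$ to $\pi/2-i\log2$. Along
$\Gamma$ this $z$ increases from $0$ to $1$. Its only critical point on $\Gamma$ is
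the nondegenerate one at $\pi/2$. At the end of $\Gamma$ we have $q=ip$.

For small $a$, the solution is holomorphic in $(t,a)$ for $t$ in a fixed simply
connected neighbourhood of $\Gamma$. The function $q$ has a simple zero
$t_a=\pi/2+O(a)$. Let $c=z(t_a)$ be the corresponding critical value. From
$d(p^2)=\frac x{1-x}\,d(z^2)$ we obtain
\[
c^2=1-p(t_a)^2=\frac{16}{25}\Big(1-a\int_0^{\pi/2}e^{5it}\sin2t\,dt\Big)+O(a^2).
\]
Since $\int_0^{\pi/2}\sin5t\sin2t\,dt=-\frac2{21}$, we have $\im c>0$ for small $a>0$.

On a fixed disc around $\pi/2$, use the holomorphic coordinate
\[
\zeta=(t_a-t)\sqrt{(c-z(t))/(t-t_a)^2},
\]
where the root is close to $\sqrt{2/5}$. Then $z=c-\zeta^2$. For real $z$ near
$\frac45$, the number $c-z$ lies in the upper half plane. Its square root in the
first quadrant therefore defines an analytic inverse branch $t(z)$. As $a\to0$, this
root converges uniformly to $\sqrt{4/5-z}$ for $z\le\frac45$, and to $i\sqrt{z-4/5}$
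for $z\ge\frac45$. These limits describe the two segments of $\Gamma$.

On the rest of $[0,1]$, the implicit function theorem gives unique inverse branches
close to the parametrization of $\Gamma$. They agree with the middle branch on
overlaps. We obtain an analytic function $t(z)$ on $[0,1]$, with $t(0)=0$, which
converges uniformly to that parametrization as $a\to0$. As $z(t(z))=z$, we have
$pq\ne0$ along it. At $z=1$ the first equation of \eqref{sys} gives $q=\pm ip$, and
the sign is $+$ by continuity in $a$.

Finally, \eqref{sys} and the initial values are invariant under
$(p,q,x)(z)\mapsto\overline{(p,q,x)(-\bar z)}$. This extends the solution to
$[-1,0]$ and gives $q(-1)=-ip(-1)$.
\end{proof}

\begin{prop}\label{beta}
There is a real analytic one form $\beta$ on $\Sp$, with values in the complex
symmetric $3\times3$ matrices, such that
\begin{equation}\label{higgs}
\beta y=0,\qquad d\beta=0,\qquad\beta\wedge\beta=0 .
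\end{equation}
Moreover $\rho_t^*\beta=e^{3it}\rho_t\beta\rho_t^{-1}$ and $\tr\beta=d(w^3\Theta(z))$,
where $\Theta$ is holomorphic, nonconstant and nowhere zero near $[-1,1]$.
\end{prop}

\begin{proof}
Away from the poles, put
\[
\omega_1=p\,d\varphi+\frac{q\,dz}{1-z^2},\qquad
\omega_2=q\,d\varphi-\frac{p\,dz}{1-z^2}.
\]
Then $\omega_1^2+\omega_2^2$ is the round metric. Let $e_1,e_2\in\mathbb C^3$ be the
dual orthonormal tangent frame. The forms $\theta_1=\omega_1/p$ and
$\theta_2=\omega_2/q$ can be written as
\[
\theta_j=-i\frac{dw}w+b_j\,dz,\qquad b_1=\frac{q/p-iz}{1-z^2},\qquad
b_2=\frac{-p/q-iz}{1-z^2}.
\]
Because $q(\pm1)=\pm ip(\pm1)$, both $b_j$ are holomorphic near $[-1,1]$. Solve
$\Theta_j'=3ib_j\Theta_j$ with $\Theta_1(0)=a$ and $\Theta_2(0)=1$, and put
$u_j=w^3\Theta_j$. Then $du_j=3iu_j\theta_j$. Since $b_1-b_2=1/(pq)$, we also have
$\Theta_1=x\Theta_2$. Define
\[
\beta=\sum_{j=1}^2du_j\,e_je_j^T=3i\sum_{j=1}^2\Theta_j\,(w\theta_j)\,(we_j)(we_j)^T .
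\]
The forms $w\theta_j$, and hence the vector fields $we_j$, are analytic at the poles.
So $\beta$ is analytic on $\Sp$. The relations $\beta y=0$ and $\beta\wedge\beta=0$,
and the rule for $\rho_t$, are immediate.

Write $de_1=\varpi e_2-\omega_1y$ and $de_2=-\varpi e_1-\omega_2y$. The form $\varpi$
is determined by $d\omega_1=\varpi\wedge\omega_2$ and $d\omega_2=-\varpi\wedge\omega_1$.
We have
\[
d\omega_1=p'\,dz\wedge d\varphi,\qquad d\omega_2=q'\,dz\wedge d\varphi,\qquad
\theta_1\wedge\theta_2=\frac{dz\wedge d\varphi}{pq}.
\]
So \eqref{sys} gives $\varpi=\frac z{1-x}(x\theta_1-\theta_2)$, which is a multiple of
$du_1-du_2$. As $du_j\wedge\omega_j=0$, we conclude that
\[
d\beta=-(du_1-du_2)\wedge\varpi\;(e_1e_2^T+e_2e_1^T)=0 .
\]
Finally, $\Theta=\Theta_1+\Theta_2=(1+x)\Theta_2$ has no zeros, and
$\Theta'(0)=3i(\frac43a-\frac34)\ne0$.
\end{proof}

The form $\beta$ extends holomorphically to a neighbourhood of $\Sp$ in the quadric
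$\Sp_{\mathbb C}=\{y\in\mathbb C^3:y^Ty=1\}$, and \eqref{higgs} persists there. This
allows us to break the rotational symmetry. Put $\tilde w=y^1-iy^2$, fix a small
$\kappa\ge0$, and let $S\in SO(3,\mathbb C)$ be the map
\[
(w,z,\tilde w)\mapsto(w,\;z+\kappa w,\;\tilde w-2\kappa z-\kappa^2w).
\]
From now on we replace $\beta$ by $S^{-1}(S^*\beta)S$. This form is holomorphic near
the closure of a simply connected, rotation invariant, relatively compact
neighbourhood $N$ of $\Sp$. It is symmetric, it satisfies \eqref{higgs}, and
\begin{equation}\label{T}
\tr\beta=dT,\qquad
T=w^3\Theta(z+\kappa w)=\sum_{j\ge0}\frac{\kappa^j}{j!}\Theta^{(j)}(z)\,w^{3+j}.
\end{equation}

\subsection{The associated family of Minkowski norms}

We use a loop group factorization in the manner of Dorfmeister, Pedit and Wu
\cite{DPW}. Related uses of loop groups for Egorov nets and centroaffine surfaces
appear in \cite{Fe,TeW}.

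\begin{prop}\label{family}
For small $\delta$ and $|\lambda|=1$ there are maps $X_\lambda:\Sp\to\mathbb R^3$ and
$T_\delta:\Sp\to\mathbb C$, real analytic in all variables and equal to the inclusion
and to $T$ at $\delta=0$, with the following properties.
\begin{enumerate}
\item[(i)] $X_\lambda$ parametrizes the indicatrix of a Minkowski norm $\F_\lambda$,
and $\F_{-\lambda}=\F_\lambda^*$.
\item[(ii)] The metric $h_\delta=X_\lambda^*\hat g_\lambda$ is independent of $\lambda$.
\item[(iii)] $X_\lambda^*\eta_\lambda=-2\delta\,d\re(\lambda T_\delta)$.
\item[(iv)] If $\kappa=0$, then $X_\lambda\circ\rho_t=\rho_t\circ X_{e^{3it}\lambda}$ and
$T_\delta\circ\rho_t=e^{3it}T_\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{higgs}, the equation $d\Psi=\lambda\Psi\beta$ has a unique solution on $N$
which equals $I$ at the north pole. It is entire in $\lambda$. Since $\beta$ is
symmetric,
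\begin{equation}\label{twist}
\Psi(\lambda)\Psi(-\lambda)^T=I .
\end{equation}

Consider the Banach algebra of matrix Laurent series $c=\sum c_j\lambda^j$ with norm
$\sum2^{|j|}\|c_j\|$. Let $\mathfrak g$ be the subspace defined by
$c(-\lambda)^T=-c(\lambda)$. It is the direct sum of the closed real subspaces
\[
\mathfrak a=\{c\in\mathfrak g:c_{-j}=\bar c_j\text{ for all }j\},\qquad
\mathfrak b=\{c\in\mathfrak g:c_j=0\text{ for }j>0,\ \re c_0=0\}.
\]
The real analytic map $(c,c')\mapsto\log(e^ce^{c'})$ from a neighbourhood of $0$ in
$\mathfrak a\oplus\mathfrak b$ to $\mathfrak g$ has the identity as its differential
at $0$. The inverse function theorem therefore gives, for small $\delta$, a unique
factorization near $I$,
\[
\Psi(y,\delta\lambda)=A(y,\lambda)B(y,\lambda),\qquad
A\in\exp\mathfrak a,\quad B\in\exp\mathfrak b .
\]
The factors are real analytic in $(y,\delta)$, equal $I$ at $\delta=0$, and satisfy
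\eqref{twist}. The matrix $A$ is real for $|\lambda|=1$. The series $B^{\pm1}$ contain
no positive powers of $\lambda$, and the constant term $B_0$ lies in
$SO(3,\mathbb C)$.

The form $A^{-1}dA=\delta\lambda B\beta B^{-1}-dB\,B^{-1}$ takes values in
$\mathfrak a$ and contains no power $\lambda^j$ with $j>1$. Hence
\[
A^{-1}dA=\lambda\alpha+\alpha_0+\lambda^{-1}\bar\alpha,\qquad
\alpha=\delta B_0\beta B_0^{-1},
\]
with $\alpha_0$ real and skew symmetric.

The real analytic map $y\mapsto B_0(y)y$ from $N$ to $\Sp_{\mathbb C}$ is the
inclusion at $\delta=0$. For small $\delta$ it has an inverse near $\Sp$. Let
$\iota:\Sp\to N$ be the restriction of this inverse. We pull back $A$, $\alpha$ and
$\alpha_0$ by $\iota$, and put $T_\delta=T\circ\iota$. The relation $\beta y=0$ becomes
$\alpha y=0$ on $\Sp$. Since $y$ is now real, we also have $\bar\alpha y=0$. Define
$X_\lambda=A(\lambda)y$. Then
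\[
dX_\lambda=A(\lambda)\,\omega,\qquad\text{where }\omega=dy+\alpha_0y .
\]
From $A(-\lambda)^TA(\lambda)=I$ and $y^T\omega=0$ we get
\[
X_{-\lambda}^TX_\lambda=1,\qquad X_{-\lambda}^T\,dX_\lambda=0,\qquad
dX_{-\lambda}^T\,dX_\lambda=\omega^T\omega .
\]

For small $\delta$, the map $X_\lambda$ is $C^2$ close to the inclusion, uniformly in
$\lambda$. So it embeds $\Sp$ as a strongly convex surface around the origin, which
defines $\F_\lambda$. By \eqref{conormal}, its conormal is $X_{-\lambda}$ and its metric
is $\omega^T\omega$. This proves (i) and (ii).

The differential $g_\lambda$ of the Legendre transformation maps $X_\lambda$ to
$X_{-\lambda}$ and $dX_\lambda$ to $dX_{-\lambda}$. Thus
$g_\lambda=A(-\lambda)A(\lambda)^{-1}=(A(\lambda)A(\lambda)^T)^{-1}$ along $X_\lambda$, and
\[
X_\lambda^*\eta_\lambda=-\tr(A^{-1}dA)=-2\re(\lambda\tr\alpha).
\]
Since $\tr\alpha=\delta\,dT_\delta$, this is (iii).

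If $\kappa=0$, then $\Psi(\rho_ty,\lambda)=\rho_t\Psi(y,e^{3it}\lambda)\rho_t^{-1}$,
because both sides solve the same initial value problem. The isometric automorphism
$c(\lambda)\mapsto\rho_tc(e^{3it}\lambda)\rho_t^{-1}$ preserves $\mathfrak a$ and
$\mathfrak b$. By uniqueness, $A$ and $B$ obey the same rule as $\Psi$, and $\iota$
commutes with $\rho_t$. This gives (iv).
\end{proof}

\subsection{Proofs of Theorems \ref{flex} and \ref{kill}}

Near the north pole,
\begin{equation}\label{pole}
T=\Theta(1)w^3+O(|w|^4),\qquad\Theta(1)\ne0 .
\end{equation}
Hence $dT_\delta\wedge d\overline{T_\delta}\not\equiv0$ for small $\delta$. By
analyticity,
\begin{equation}\label{nonconst}
\re(cT_\delta)\text{ is constant on an open set only if }c=0 .
\end{equation}

\begin{lem}\label{orbit}
If $\kappa>0$, the functions $\re(\lambda T)$, $|\lambda|=1$, do not all lie in one
orbit of $O(3)$.
\end{lem}

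\begin{proof}
Otherwise there are $\lambda_k\to1$, $\lambda_k\ne1$, and $O_k\in O(3)$ with
$\re(\lambda_kT)=\re T\circ O_k$. Pass to a subsequence such that $O_k\to O$. Then $O$
preserves $\re T$, so we may replace $O_k$ by $O^{-1}O_k$ and assume that $O_k\to I$.

By \eqref{pole}, the north pole is a critical point of each $\re(\lambda_kT)$ and an
isolated critical point of $\re T$. So for large $k$ the map $O_k$ fixes it, and is
a rotation $\rho_t$. Compare the coefficients of $e^{3i\varphi}$ and $e^{4i\varphi}$,
using \eqref{T} and $\Theta'\not\equiv0$. We get $\lambda_k=e^{3it}=e^{4it}$. Hence
$\lambda_k=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
Take $\kappa>0$, and then $\delta>0$ small. Let $f_\lambda$ be the homogeneous
extension of $X_\lambda\circ X_1^{-1}$. It is a Hessian isometry by Proposition
\ref{family}(ii). If it had one of the two forms in assertion (i) on an open set,
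then $f_\lambda^*\eta_\lambda=\pm\eta_1$ there. Proposition \ref{family}(iii) and
\eqref{nonconst} would give $\lambda=\pm1$.

It remains to prove the finiteness in assertion (ii). Let $v_{\lambda,\delta}$ be
$\re(\lambda T_\delta)$ minus its mean value for $h_\delta$. For $k\ge1$ and a
continuous function $\Phi$ on $\mathbb R^{k\times k}$, put
\[
J_\Phi(\lambda,\delta)=\int_{(\Sp)^k}v_{\lambda,\delta}(y_1)\cdots v_{\lambda,\delta}(y_k)\,
\Phi\big((\mathrm{dist}(y_i,y_j))_{i,j}\big),
\]
where distance and volume refer to $h_\delta$. This is a trigonometric polynomial in
$\lambda$, and it is continuous in $\delta$. For $\delta>0$, an equivalence between
$\F_\lambda$ and $\F_{\lambda'}$ induces an isometry of $h_\delta$ which carries
$v_{\lambda,\delta}$ to $v_{\lambda',\delta}$. It therefore implies
$J_\Phi(\lambda,\delta)=J_\Phi(\lambda',\delta)$. So it suffices to find one $\Phi$ for
which $J_\Phi(\cdot,0)$ is nonconstant. Then $J_\Phi(\cdot,\delta)$ is nonconstant for
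small $\delta$, and takes each value finitely often.

Suppose there is no such $\Phi$. The function
\[
M_\lambda(y_1,\dots,y_k)=\int_{O(3)}v_{\lambda,0}(Oy_1)\cdots v_{\lambda,0}(Oy_k)\,dO
\]
is $O(3)$ invariant, so it is a continuous function of the mutual distances of the
$y_i$. Since $J_\Phi(\lambda,0)=\int M_\lambda\Phi$, the choice $\Phi=M_\lambda-M_1$
gives $M_\lambda=M_1$ for every $k$. Thus the invariant probability measures on the
$O(3)$ orbits of $v_{\lambda,0}$ and $v_{1,0}$ in $C^0(\Sp)$ agree on all polynomials
in point evaluations. By the Stone--Weierstrass theorem on the compact union of the
two orbits, the measures coincide, and so do the orbits. But
$v_{\lambda,0}=\re(\lambda T)$, because $T$ has mean zero by \eqref{T}. This
contradicts Lemma \ref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kill}]
Take $\kappa=0$ and $\delta>0$ small. By Proposition \ref{family}(ii) and (iv), the
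rotations $\rho_t$ preserve $h_\delta$. So the homogeneous extensions of
$X_1\circ\rho_t\circ X_1^{-1}$ form a circle of Hessian isometries of $\F_1$. If
$e^{3it}=1$, this map is $\rho_t$ itself. Otherwise it does not preserve $\eta_1$, by
(iii), (iv) and \eqref{nonconst}, and hence it is not linear.
\end{proof}

\section{An application in Finsler geometry}

\begin{proof}[Proof of Theorem \ref{fins}]
The parallel transports $P_t$ along $\sigma$ are admissible maps, obtained by
integrating $\dot\sigma^H$. By the standard formula for the horizontal derivative of
the fibre metric (see \cite[Proposition 1]{Li}), on the initial indicatrix we have
\[
\frac d{dt}P_t^*\hat g=-2P_t^*\big(\mathbf L(\dot\sigma,\cdot,\cdot)\big),\qquad
\frac d{dt}(\tau\circ P_t)=(\dot\sigma^H\tau)\circ P_t .
\]
Hence, for each nonzero vector $u$, the derivative of $\log(P_t^*\hat g)(u,u)$ has
absolute value at most $\mathbf e(\dot\sigma)$. The same bound holds for the
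derivative of $\tau(P_ty)-\tau(P_ty')$, for any two points $y,y'$ of the indicatrix.
Integration gives \eqref{hyp} with $\e=\int\mathbf e(\dot\sigma)\,dt$, and Theorem
\ref{stab} applies.
\end{proof}

\end{document}
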